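\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[The zone theorem for flats]
{The zone theorem for flats of every dimension and chains of cells of an arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arrangement of $n$ hyperplanes in $\R^d$ and an affine subspace of dimension $p$. We prove that the cells meeting the subspace have $O(n^{\fl{(d+p)/2}})$ faces in total. This order of growth is attained for all $d$ and $p$. For $p=0$ the statement is the asymptotic upper bound theorem for polytopes, and for $p=d-1$ it is the zone theorem. For the intermediate dimensions with $d-p$ odd, the bound of Aronov, Pellegrini and Sharir of 1993 has an additional factor $\log n$. Thus our theorem closes that gap for all flats.

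The main step is an estimate for a chain of cells, that is, a sequence of cells along which every hyperplane is crossed at most once. We show that the cells of a chain have $O(n^{\ce{d/2}})$ faces in total.

As an application we bound the total complexity of the Voronoi regions of all orders that meet a given flat.
\end{abstract}

\maketitle

\section{Introduction}

Two basic estimates govern the complexity of cells in a real arrangement of hyperplanes. The upper bound theorem counts the faces of the cell containing a point, and the zone theorem counts the faces of the cells meeting a hyperplane. Both are standard tools of combinatorial and computational geometry, see for example \cite{AS}. A natural problem is to find the corresponding estimate for the cells meeting a flat of any intermediate dimension. The answer has been known up to a logarithmic factor since \cite{APS}. In this paper we determine it up to a constant factor.

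\subsection{Statement of results}
\label{Sr}
Let $\A=\{H_j\}_{j\in J}$, $J=\{1,\dots,n\}$, $n\geq 1$, be an arrangement of affine hyperplanes in $\R^d$, where $H_j$ is the zero set of an affine function $f_j$. The connected components of $\R^d-\cup_{j\in J}H_j$ are called the {\it cells}. Thus cells are open. For a cell $C$, let $\phi_c(C)$ be the number of faces of codimension $c$ of the polyhedron $\bar C$, and let $\phi(C)=\sum_{c=0}^d\phi_c(C)$.

A {\it $p$-flat} is an affine subspace $F\subset\R^d$ of dimension $p$. The {\it zone} of $F$ is the set of the cells that meet $F$. Put
\[
z_c(\A,F)=\sum_{C\cap F\ne\emptyset}\phi_c(C),
\qquad
z(\A,F)=\sum_{C\cap F\ne\emptyset}\phi(C).
\]
The number $z(\A,F)$ is the {\it complexity of the zone}. All constants in the symbols $O,\Omega,\Theta$ depend only on the dimension of the ambient space. Our main result is the following theorem, in which no general position is assumed.

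\begin{thm}
\label{thmZ}
Let $0\leq p\leq d$. For any arrangement $\A$ of $n$ hyperplanes in $\R^d$ and any $p$-flat $F$, we have
\begin{equation}
\label{main}
z(\A,F)=O\big(n^{\fl{(d+p)/2}}\big).
\end{equation}
This bound is tight. More precisely, for $0\leq c\leq d$ the maximum of $z_c(\A,F)$ over all $p$-flats and all arrangements of at most $n$ hyperplanes is
\begin{equation}
\label{mainc}
\Theta\big(n^{\,p+\min(c,\,\fl{(d-p)/2})}\big),\qquad n\to\infty.
\end{equation}
\end{thm}

A sequence of distinct cells is called a {\it chain} if every hyperplane of $\A$ separates at most one pair of consecutive cells of the sequence. The zone of a line, ordered along the line, is a chain. So is any minimal gallery, that is, a shortest path between two cells in the graph of adjacent cells. We deduce Theorem \ref{thmZ} from the following statement.

\begin{thm}
\label{thmC}
For any chain $C^0,\dots,C^m$ of cells of an arrangement of $n$ hyperplanes in $\R^d$, we have
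\begin{equation}
\label{chain}
\sum_{l=0}^m\phi(C^l)=O\big(n^{\ce{d/2}}\big).
\end{equation}
\end{thm}

\begin{example}
Let $d=4$. A single cell may have $\Omega(n^2)$ faces, and a line may meet $n+1$ cells. The bound of \cite{APS} for the zone of the line is $O(n^2\log n)$. By Theorem \ref{thmC} all these cells together have $O(n^2)$ faces. In the same way, in every even dimension the bound for a whole chain has the same order as the bound for one cell.
\end{example}

\subsection{Earlier bounds}
\label{Eb}
For $p=0$ formula \eqref{main} follows from the upper bound theorem of McMullen \cite{M}. For $p=d$ it is the usual count of all faces of an arrangement. For $p=d-1$ it is the zone theorem, proved for $d=2$ in \cite{CGL,EOS} and for all $d$ by Edelsbrunner, Seidel and Sharir \cite{ESS}.

Zones of lower dimensional sets were studied by Houle and Tokuyama \cite{HT} and by Aronov, Pellegrini and Sharir \cite{APS}. It is shown in \cite{APS} that the zone of a $p$-dimensional algebraic surface of bounded degree, in particular of a $p$-flat, has complexity
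\[
O\big(n^{\fl{(d+p)/2}}\big)\ \ \text{if $d-p$ is even},
\qquad
O\big(n^{\fl{(d+p)/2}}\log n\big)\ \ \text{if $d-p$ is odd},
\]
and that these bounds are tight up to the logarithm, see also the survey \cite{AS}. To our knowledge, for flats the gap has remained in all cases with $1\leq p\leq d-3$ and $d-p$ odd. The new part of Theorem \ref{thmZ} is the upper bound in these cases. Our arguments use the convexity of $F$, and we make no claim about curved surfaces.

The proofs in \cite{ESS,APS} delete one hyperplane and average over its choice. For a line in $\R^{2k}$ the resulting recurrence produces a harmonic series, and hence the logarithm. We treat that case without a recurrence. We follow the intersection of $k$ hyperplanes along a chain, and count how often it returns to the boundary of the current cell. Every return is witnessed by a face of a polyhedron of dimension $2k-1$. The returns are sorted into dyadic scales, and the upper bound theorem, applied to small subarrangements, shows that the contributions of the scales are bounded by a geometric series. For $k=1$ this reduces to the classical left-to-right proof of the planar zone theorem. The passage from lines to flats of higher dimension is then made by the method of \cite{ESS,APS}.

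\subsection{Voronoi regions}
The Voronoi regions of all orders of a finite set of sites are projections of cells of an arrangement, see \cite{ES}. Hence Theorem \ref{thmZ} bounds the complexity of the regions that meet a flat. For example, for $n$ sites in $\R^3$ the regions of orders $1,\dots,n-1$ containing a given point have $O(n^2)$ faces in total, see Corollary \ref{corV}.

\subsection{Exposition of material}
Section \ref{ARR} collects the facts on polyhedra that we need. In Section \ref{RET} we define returns and count them. Theorem \ref{thmC} is proved in Section \ref{CH} and Theorem \ref{thmZ} in Section \ref{ZF}. Section \ref{APP} contains two corollaries.

\section{Arrangements and polyhedra}
\label{ARR}

\subsection{Face sets}
\label{FS}
Let $g=(g_j)_{j\in K}$ be a finite family of affine functions on a real affine space $E$. A subset $I\subset K$ is called a {\it face set} of $g$ if there is a point $x\in E$ such that
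\begin{equation}
\label{wit}
g_i(x)=0\ \ \text{for}\ i\in I,
\qquad
g_j(x)>0\ \ \text{for}\ j\in K-I.
\end{equation}
Such a point is called a {\it witness} of $I$. The witnesses of $I$ form the relative interior of a face of the polyhedron $\{x\in E\mid g_j(x)\geq0,\ j\in K\}$. This gives a bijection between the face sets and the nonempty faces of the polyhedron.

If $I$ is a face set of $g$ and $I\subset K'\subset K$, then $I$ is a face set of the subfamily $(g_j)_{j\in K'}$, with the same witness.

Let $C$ be a cell of $\A$, and let $\epsilon_j=\pm1$ be the sign of $f_j$ on $C$. The {\it face sets of $C$} are the face sets of the family $(\epsilon_jf_j)_{j\in J}$. Their number is $\phi(C)$.

\subsection{Upper bound theorem}

\begin{thm}[\cite{M}, see also \cite{S}]
\label{UBT}
Let $N\geq1$. A family of at most $N$ affine functions on an affine space of dimension $e$ has $O(N^{\fl{e/2}})$ face sets.
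\qed
\end{thm}

The theorem is usually stated for polytopes. The case of an unbounded polyhedron follows by intersecting it with a simplex whose interior meets all of its faces.

We need a version for the face sets having two elements in a prescribed subset. It is obtained by the standard device of splitting the family into groups.

\begin{lem}
\label{local}
Let $k\geq2$. Let $g=(g_j)_{j\in K}$, $|K|\leq n$, be a family of affine functions on an affine space of dimension $2k-1$, and let $B\subset K$. Then the number of face sets $I$ of $g$ with $|I|=k$ and $|I\cap B|\geq2$ is $O(|B|\,n^{k-2})$.
\end{lem}

\begin{proof}
We may assume that $|B|\geq2$. Split $K-B$ into $\ce{n/|B|}\leq 2n/|B|$ groups, possibly empty, of at most $|B|$ elements each. Consider the subsets $K'\subset K$ that are unions of $B$ and $k-2$ groups, not necessarily distinct. There are at most $(2n/|B|)^{k-2}$ such subsets, and each has at most $(k-1)|B|$ elements.

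A face set $I$ as in the lemma has at most $k-2$ elements outside $B$. Hence it lies in some $K'$ and is a face set of $(g_j)_{j\in K'}$. By Theorem \ref{UBT} that subfamily has $O(|B|^{k-1})$ face sets. The total is $O\big((n/|B|)^{k-2}|B|^{k-1}\big)=O(|B|\,n^{k-2})$.
\end{proof}

\subsection{Generic arrangements}
\label{GA}
An arrangement in $\R^d$ is {\it generic} if any $c\leq d$ of its hyperplanes intersect in a flat of codimension $c$, and no $d+1$ of them have a common point. For a cell of a generic arrangement, the face with face set $I$ has codimension $|I|$.

\begin{lem}[\cite{S}]
\label{middle}
Let $C$ be a bounded cell of a generic arrangement in $\R^d$, and let $k=\fl{d/2}$. Then $\phi(C)\leq 2^{d+1}\phi_k(C)$.
\end{lem}

\begin{proof}
The polytope $\bar C$ is simple. Choose a linear function taking distinct values at its vertices. Among the $d$ edges at a vertex there are $d-k$ along which the function increases, or $d-k$ along which it decreases. These edges span a face of codimension $k$, for which the vertex is the lowest or the highest point. Hence there are at most $2\phi_k(C)$ vertices. Every face contains a vertex, and every vertex lies in $2^d$ faces.
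\end{proof}

\subsection{Perturbation}
We use the following semicontinuity theorem of \cite{EGK}: if polytopes $P_\nu\subset\R^d$ converge to a polytope $P$ in the Hausdorff metric, then for large $\nu$ the polytope $P_\nu$ has at least as many faces of every dimension as $P$.

\begin{lem}
\label{pert}
Let $\A$ be defined by functions $f_1,\dots,f_n$, and let $X$ be a finite subset of the complement of $\A$. There is a generic arrangement $\A'$, defined by functions $f'_1,\dots,f'_{n+d+1}$, with the following properties for every $x\in X$.
\begin{enumerate}
\item[(i)] The numbers $f'_j(x)$ and $f_j(x)$ have the same sign for $j\leq n$, and $f'_j(x)>0$ for $j>n$.
\item[(ii)] If $C$ and $C'$ are the cells of $\A$ and $\A'$ containing $x$, then
\[
\phi(C)\leq 2^{d+1}\phi_k(C'),\qquad k=\fl{d/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose a simplex $\Sigma=\{f_{n+1}\geq0,\dots,f_{n+d+1}\geq0\}$ whose interior contains $X$ and meets every face of every cell of $\A$. If $G$ is a face of $\bar C$, then $G\cap\Sigma$ is a face of the polytope $\bar C\cap\Sigma$ with the same affine hull as $G$. Hence $\bar C\cap\Sigma$ has at least $\phi(C)$ faces.

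Let $f'_1,\dots,f'_{n+d+1}$ be a small perturbation of $f_1,\dots,f_{n+d+1}$ that defines a generic arrangement. Then (i) holds. The polytope $\bar C\cap\Sigma$ is bounded, and $x$ satisfies all of its defining inequalities strictly. Therefore $\bar C'$ is bounded and tends to $\bar C\cap\Sigma$ as the perturbation tends to zero. By semicontinuity, $\phi(C)\leq\phi(C')$ for all $x\in X$ if the perturbation is small enough. Now (ii) follows from Lemma \ref{middle}.
\end{proof}

\section{Returns}
\label{RET}

\subsection{Switching the signs one at a time}
In this section $d=2k$, $k\geq1$, and $f_1,\dots,f_n$ are nonconstant affine functions on $\R^{2k}$ with zero sets $H_1,\dots,H_n$. For $t=0,\dots,n$ consider the family
\begin{equation}
\label{gt}
g^t=(f_1,\dots,f_t,-f_{t+1},\dots,-f_n),
\end{equation}
indexed by $J$. An {\it occurrence} is a pair $(I,t)$ such that $|I|=k$ and $I$ is a face set of $g^t$.

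\begin{thm}
\label{thmO}
The number of occurrences is $O(n^k)$.
\end{thm}

The theorem is proved in Section \ref{PO}.

\subsection{Definition of a return}
\label{DR}
A subset $I=\{i_1<\dots<i_k\}\subset J$ divides $\{0,\dots,n\}$ into $k+1$ {\it windows}
\[
\{0,\dots,i_1-1\},\quad\{i_1,\dots,i_2-1\},\quad\dots,\quad\{i_k,\dots,n\}.
\]
Two numbers $t<s$ lie in the same window if and only if $I\cap\{t+1,\dots,s\}=\emptyset$.

A {\it return} is a triple $(I,t,s)$ such that $t<s$ lie in the same window of $I$, the pairs $(I,t)$ and $(I,s)$ are occurrences, and there is no occurrence $(I,t')$ with $t<t'<s$. A return is determined by $I$ and $t$. Every occurrence $(I,t)$, except for the last occurrence of $I$ in each window, begins a return. Hence
\begin{equation}
\label{occ}
\#\{\text{occurrences}\}\leq (k+1)\binom nk+\#\{\text{returns}\}.
\end{equation}

For a return $(I,t,s)$ put
\[
i^-=\max\{i\in I\mid i\leq t\},\qquad i^+=\min\{i\in I\mid i>s\},
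\]
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Define the {\it length} $\lambda$, the {\it left margin} $a$, and the {\it right margin} $b$ of the return by
\begin{equation}
\label{marg}
\lambda=s-t,\qquad a=t+1-i^-,\qquad b=i^+-s.
\end{equation}
All three are at least $1$. At least one of the margins is finite, since $I\neq\emptyset$.

Replace the sequence $(f_1,\dots,f_n)$ by $(-f_n,\dots,-f_1)$, and let $I^*=\{n+1-i\mid i\in I\}$. The map $(I,t,s)\mapsto(I^*,n-s,n-t)$ is a bijection between the returns of the two sequences. It preserves the length and interchanges the margins. Therefore it is enough to estimate the number of returns with $a\leq b$. We divide these into three classes. A return with $a\leq b$ is called
\begin{enumerate}
\item[(i)] {\it one-sided} if $b=\infty$,
\item[(ii)] {\it long} if $b\leq\lambda$,
\item[(iii)] {\it short} if $\lambda<b<\infty$.
\end{enumerate}

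\subsection{Auxiliary families}
For $0\leq t<u\leq n$ let $K_{t,u}=J-\{t+1,\dots,u\}$. The {\it auxiliary family} $g^{t,u}$ consists of the restrictions of the functions
\[
f_1,\dots,f_t,\ -f_{u+1},\dots,-f_n
\]
to the hyperplane $H_{t+1}$. It is a family of affine functions on a space of dimension $2k-1$, indexed by $K_{t,u}$.

\begin{lem}
\label{cross}
Let $(I,t,s)$ be a return. If $s\leq u\leq n$ and $u<i^+$, then $I$ is a face set of $g^{t,u}$.
\end{lem}

\begin{proof}
By the assumptions, $I\subset K_{t,u}$. Let $x$ and $y$ be witnesses of $I$ for $g^t$ and $g^s$, respectively. At both points, and hence on the whole segment $[x,y]$, we have
\[
f_i=0\ \ (i\in I),\qquad f_j>0\ \ (j\leq t,\ j\notin I),\qquad f_j<0\ \ (j>s,\ j\notin I).
\]
Since $t<t+1\leq s$ and $t+1\notin I$, we also have $f_{t+1}(x)<0<f_{t+1}(y)$. Thus the segment meets $H_{t+1}$. The intersection point is a witness of $I$ for $g^{t,u}$.
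\end{proof}

\subsection{Proof of Theorem \ref{thmO}}
\label{PO}
By \eqref{occ} and the symmetry of Section \ref{DR}, it is enough to show that each of the three classes contains $O(n^k)$ returns.

\begin{lem}
\label{lem1}
The number of one-sided returns is $O(n^k)$.
\end{lem}

\begin{proof}
Fix $t$. For a one-sided return $(I,t,s)$ we have $i^+=\infty$, so $I$ is a face set of $g^{t,n}$ by Lemma \ref{cross}. This family has $O(n^{k-1})$ face sets by Theorem \ref{UBT}. There are $n$ choices of $t$, and $I,t$ determine the return.
\end{proof}

For long and short returns both margins are finite, so $i^-$ and $i^+$ are two distinct elements of $I$. In particular, such returns exist only if $k\geq2$.

\begin{lem}
\label{lem2}
The number of long returns is $O(n^k)$.
\end{lem}

\begin{proof}
Let $(I,t,s)$ be a long return. The window containing $t$ and $s$ is $\{i^-,\dots,i^+-1\}$. Since $a\leq b\leq\lambda$, the distance between its endpoints is
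\[
(i^+-1)-i^-=a+\lambda+b-2<3\lambda.
\]
So the interval $[t,s]$ takes up more than a third of the interval $[i^-,i^+-1]$. For different returns with the same $I$, the intervals $[t,s]$ have disjoint interiors. Hence each window of $I$ carries at most two long returns, and their total number is at most $2(k+1)\binom nk$.
\end{proof}

\begin{lem}
\label{lem3}
The number of short returns is $O(n^k)$.
\end{lem}

\begin{proof}
Let $(I,t,s)$ be a short return. We have $i^+-t=\lambda+b$ and $2\leq i^+-t\leq n$. Define the {\it scale} of the return to be the integer $r\geq0$ such that
\begin{equation}
\label{scale}
2^r<i^+-t\leq2^{r+1}.
\end{equation}
Then $2^r<n$. Put $u=t+2^r$. The inequality $\lambda<b$ gives $2\lambda<i^+-t\leq 2^{r+1}$, that is, $\lambda<2^r$. Hence $s<u<i^+\leq n$, and $I$ is a face set of $g^{t,u}$ by Lemma \ref{cross}.

The inequalities $a\leq b<2^{r+1}$ give $i^-=t+1-a>t-2^{r+1}$. Together with \eqref{scale} this shows that both $i^-$ and $i^+$ belong to the set
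\[
B_{t,r}=\{j\in K_{t,u}\mid t-2^{r+1}<j\leq t+2^{r+1}\},
\qquad |B_{t,r}|\leq2^{r+2}.
\]

The family $g^{t,u}$ and the set $B_{t,r}$ depend only on $t$ and $r$. By Lemma \ref{local}, for given $t$ and $r$ there are $O(2^rn^{k-2})$ possibilities for $I$, and hence for the return. Thus the number of short returns is at most
\[
\sum_{t=0}^{n-1}\ \sum_{r\geq0,\ 2^r<n}O(2^rn^{k-2})=O(n^k).
\qedhere
\]
\end{proof}

Lemmas \ref{lem1}--\ref{lem3} imply Theorem \ref{thmO}.
\qed

\section{Chains of cells}
\label{CH}

\subsection{Ordering the hyperplanes}
\label{OH}
Let $C^0,\dots,C^m$ be a chain. Choose the signs of the functions $f_j$ so that all of them are negative on $C^0$, and let $J_l$ be the set of $j\in J$ such that $f_j>0$ on $C^l$. Every $f_j$ changes sign at most once along the chain, and the cells are distinct. Hence
\[
\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_m.
\]
In particular, $m\leq n$. Renumber the hyperplanes so that $J_l=\{1,\dots,t_l\}$ for all $l$, where $t_0<\dots<t_m$. Then the face sets of $C^l$ are the face sets of the family $g^{t_l}$ given by formula \eqref{gt}.

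\subsection{Proof of Theorem \ref{thmC}}
Let $d=2k+1$ be odd. The chain has at most $n+1$ cells, and each has $O(n^k)$ faces by Theorem \ref{UBT}. This gives \eqref{chain}.

Let $d=2k$ be even. If the arrangement is generic, then the faces of codimension $k$ of $C^l$ correspond bijectively to the occurrences $(I,t_l)$. So Theorem \ref{thmO} gives
\begin{equation}
\label{chk}
\sum_{l=0}^m\phi_k(C^l)=O(n^k).
\end{equation}
For an arbitrary arrangement choose points $x_l\in C^l$ and apply Lemma \ref{pert} to $X=\{x_0,\dots,x_m\}$. By property (i), the cells of $\A'$ containing $x_0,\dots,x_m$ are distinct and form a chain. Formula \eqref{chk} for that chain and property (ii) give $\sum_l\phi(C^l)=O\big((n+d+1)^k\big)=O(n^k)$.
\qed

\section{Zone of a flat}
\label{ZF}

\subsection{Deletion and restriction}
Let $\A$ be a generic arrangement in $\R^d$, $d\geq2$. For $h\in J$, let $\A_h$ be the arrangement $\{H_j\}_{j\ne h}$ in $\R^d$, and let $\A^h$ be the arrangement $\{H_j\cap H_h\}_{j\ne h}$ in $H_h\cong\R^{d-1}$. Both are generic and have $n-1$ hyperplanes. The next lemma is the averaging argument of \cite{ESS,APS}. We give the proof for completeness. The zone of the empty set is understood to be empty.

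\begin{lem}
\label{DRe}
For any flat $F$ and any $c\leq d-1$, we have
\begin{equation}
\label{rec}
(n-c)\,z_c(\A,F)\leq\sum_{h\in J}\big(z_c(\A_h,F)+z_c(\A^h,F\cap H_h)\big).
\end{equation}
\end{lem}

\begin{proof}
The left-hand side is the number of triples $(h,C,I)$, where $C$ is a cell of $\A$ meeting $F$, the set $I$ is a face set of $C$ with $|I|=c$, and $h\in J-I$.

Fix $h$. Let $\hat C$ be the cell of $\A_h$ containing $C$. It meets $F$ and has $I$ as a face set. The map $(C,I)\mapsto(\hat C,I)$ takes at most $z_c(\A_h,F)$ values, and each value has at most two preimages.

Assume that $(\hat C,I)$ has two preimages. Then both sets $\hat C\cap\{f_h>0\}$ and $\hat C\cap\{f_h<0\}$ meet $F$ and have $I$ as a face set. The segment joining points of $F$ in these two sets crosses $H_h$. Hence $\hat C\cap H_h$ is a cell of $\A^h$ that meets $F\cap H_h$. The segment joining the two witnesses of $I$ crosses $H_h$ as well, so $I$ is a face set of $\hat C\cap H_h$. Since $\hat C\cap H_h$ determines $\hat C$, at most $z_c(\A^h,F\cap H_h)$ values have two preimages. Summing over $h$ we obtain \eqref{rec}.
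\end{proof}

\subsection{Proof of formula \eqref{main}}
We use induction on $p$, simultaneously for all $d\geq p$. For $p=0$ the formula follows from Theorem \ref{UBT}. For $p=1$ it follows from Theorem \ref{thmC}, since the zone of a line is empty or is a chain, and $\ce{d/2}=\fl{(d+1)/2}$.

Let $p\geq2$. Put $k=\fl{d/2}$ and $q=\fl{(d+p)/2}$, so that $q\geq k+1$. Let $y(n)$ be the maximum of $z_k(\A,F)$ over all generic arrangements of $n$ hyperplanes in $\R^d$ and all $p$-flats.

If $F$ lies in a hyperplane of $\A$, then its zone is empty. Otherwise every $F\cap H_h$ is empty or is a $(p-1)$-flat in $H_h$. Then $z_k(\A^h,F\cap H_h)=O(n^{q-1})$ by the induction hypothesis. For $n>k$, Lemma \ref{DRe} gives
\[
(n-k)\,y(n)\leq n\,y(n-1)+O(n^{q}).
\]
Dividing by $(n-k)\binom nk=n\binom{n-1}k$ we obtain
\begin{equation}
\label{tel}
\frac{y(n)}{\binom nk}\leq\frac{y(n-1)}{\binom{n-1}k}+O(n^{q-k-1}).
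\end{equation}
Here $q-k-1\geq0$ and $y(k)=O(1)$. Summing \eqref{tel} we get $y(n)/\binom nk=O(n^{q-k})$, that is, $y(n)=O(n^q)$.

Now let $\A$ be arbitrary. Choose a point of $F$ in every cell of the zone, and apply Lemma \ref{pert} to the set of these points. They lie in distinct cells of $\A'$, and these cells meet $F$. Hence
\[
z(\A,F)\leq2^{d+1}z_k(\A',F)\leq2^{d+1}y(n+d+1)=O(n^q).
\]
Formula \eqref{main} is proved.
\qed

\begin{rem}
For $p=1$ and even $d$ we have $q=k$, and the error term in \eqref{tel} is $O(1/n)$. This is the harmonic series mentioned in Section \ref{Eb}. Restriction to a hyperplane preserves $d-p$. So a logarithm in that case would pass to all flats of odd codimension and positive dimension.
\end{rem}

\subsection{Proof of formula \eqref{mainc}}
The hyperplanes of $\A$ cut $F$ into $O(n^p)$ regions, so the zone consists of $O(n^p)$ cells. A face of codimension $c$ of a cell is determined by its affine hull, which is the intersection of some $c$ hyperplanes of $\A$. Hence $z_c(\A,F)=O(n^{p+c})$. Together with \eqref{main} and the identity $\fl{(d+p)/2}=p+\fl{(d-p)/2}$, this gives the upper bound in \eqref{mainc}.

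The lower bound comes from a product construction, cf.\ \cite{APS}. Put $e=d-p$ and $N=\fl{n/(p+1)}$, where $n$ is large. If $e\geq2$, let $P\subset\R^e$ be the polar of a cyclic polytope with $N$ vertices. If $e=1$, let $P$ be a segment, and if $e=0$, a point. For $0\leq c'\leq e$ the polytope $P$ has $\Omega(N^{\min(c',\fl{e/2})})$ faces of codimension $c'$, see \cite{Z}.

In $\R^d=\R^p\times\R^e$ take the hyperplanes $x_i=l$, where $1\leq i\leq p$ and $1\leq l\leq N$, and the products of $\R^p$ with the affine hulls of the facets of $P$. These are at most $n$ hyperplanes. Let $F=\R^p\times\{o\}$, where $o$ is an interior point of $P$. For each of the $(N-1)^p$ unit cubes $Q$ of the grid in $\R^p$, the interior of $Q\times P$ is a cell meeting $F$. Take $c'=\min(c,e)$, and multiply the faces of codimension $c'$ of $P$ by a fixed face of codimension $c-c'$ of $Q$. We obtain $\Omega(N^{\min(c,\fl{e/2})})$ faces of codimension $c$ of $Q\times P$. This gives the lower bound in \eqref{mainc}, and Theorem \ref{thmZ} is proved.
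\qed

\section{Applications}
\label{APP}

\subsection{Vertices near a flat}
Let $\A$ be generic. A {\it vertex} of $\A$ is the intersection point of $d$ of its hyperplanes. We say that a vertex $v$ is {\it within distance $\ell$} of $F$ if there is a point $x\in F-\cup_{j\in J}H_j$ such that $f_j(v)f_j(x)<0$ for at most $\ell$ indices $j$.

\begin{cor}
\label{corN}
Let $\A$ be a generic arrangement of $n$ hyperplanes in $\R^d$, and let $0\leq\ell<n$. The number of vertices within distance $\ell$ of a $p$-flat is
\[
O\big(n^{\fl{(d+p)/2}}(\ell+1)^{\ce{(d-p)/2}}\big).
\]
\end{cor}

For $p=0$ this is a theorem of Clarkson and Shor \cite{CS}, and we use their sampling argument.

\begin{proof}
Let $q=\fl{(d+p)/2}$. Keep each hyperplane independently with probability $\pi=1/(\ell+1)$. Since $\pi n\geq1$, the $q$-th moment of the number of kept hyperplanes is $O((\pi n)^q)$. By Theorem \ref{thmZ}, the expected complexity of the zone of $F$ in the sample is $O((\pi n)^q)$.

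Let $v$ and $x$ be as above. With probability at least $\pi^d(1-\pi)^\ell\geq\pi^d/3$, the sample contains the $d$ hyperplanes through $v$ and no hyperplane with $f_j(v)f_j(x)<0$. In that case $v$ is a vertex of the cell of the sample containing $x$. Hence the number of vertices within distance $\ell$ is $O(\pi^{q-d}n^q)$. It remains to note that $d-q=\ce{(d-p)/2}$.
\end{proof}

\subsection{Voronoi regions of all orders}
Let $s_1,\dots,s_n$ be distinct points of the Euclidean space $\R^d$. For a nonempty proper subset $S\subset J$ put
\[
V(S)=\{x\in\R^d\mid |x-s_i|<|x-s_j|\ \ \text{for all}\ i\in S,\ j\in J-S\}.
\]
If $V(S)$ is nonempty, it is called a {\it Voronoi region of order} $|S|$. Its closure is a convex polyhedron.

\begin{cor}
\label{corV}
The closures of the Voronoi regions of all orders that meet a given $p$-flat $L\subset\R^d$ have $O(n^{\fl{(d+p)/2}+1})$ faces in total.
\end{cor}

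\begin{proof}
Following \cite{ES}, consider the arrangement in $\R^d\times\R$ defined by the functions
\[
f_j(x,y)=y+2\langle s_j,x\rangle-|s_j|^2,\qquad j\in J.
\]
We have $f_i(x,y)>f_j(x,y)$ if and only if $|x-s_i|<|x-s_j|$. Hence $V(S)$ is the projection to $\R^d$ of the cell $C(S)$ on which $f_i>0$ for $i\in S$ and $f_j<0$ for $j\notin S$. The closure of $C(S)$ projects onto the closure of $V(S)$, and the preimage of a face is a face. So the closure of $V(S)$ has at most $\phi(C(S))$ faces. The region $V(S)$ meets $L$ if and only if $C(S)$ meets the $(p+1)$-flat $L\times\R$. Now apply Theorem \ref{thmZ} in $\R^{d+1}$.
\end{proof}

\end{document}
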